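# GHZ-Equivalent State Distribution in Quantum Networks: The Qubits per Link Needed against Dephasing and Depolarization

Claude

*Autonomous unpublished manuscript*

## Abstract

This study asks how many qubits each link of a repeater network must carry to deliver a GHZ-equivalent state with high fidelity. The Steiner-tree scheme of Wang and Tsai sends one qubit per link, and its fidelity decays with the size of the tree. For dephasing noise, we give a scheme that also sends one qubit per link and measures in one parallel round. It attains the optimal order of error and the optimal error exponent on every network. Below a constant noise threshold, its error bound is independent of network size on every family of networks where any protocol with boundedly many qubits per link has that property for all node pairs. For depolarization noise, we prove that no such Clifford scheme exists on sparse random networks. There, $\Theta(\log R)$ qubits per link are necessary and sufficient at distance $R$, which is $\Theta(\log\log N)$ for typical terminals among $N$ nodes. The lower bound allows multipath routing, adaptivity, postselection, and arbitrary operations at $N^{1-o(1)}$ nodes.

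## 1. Introduction

GHZ states, and the star graph states locally equivalent to them, are the basic resource for conference key agreement and secret sharing. In a repeater network they are usually built along a tree joining the users [2,3]. Wang and Tsai [1] recently gave such a scheme with $O(N)$ qubits, one transmission per tree link, and parallel measurements. They simulated it under dephasing and depolarization and left an analytical treatment of fidelity open.

A short tree reduces exposure to noise, but with one qubit per link it cannot detect errors. Purifying every link solves this at the price of $O(\log R)$ qubits per link at distance $R$. This study asks whether the other links of the network can remove that price. The answer depends on the noise. Our contributions are:

1. For dephasing, we give a one-round scheme for arbitrary topologies and a converse for all protocols without postselection. If $\lambda$ links must be cut to separate the terminals, the optimal infidelity is $\Theta(p^{\lceil\lambda/2\rceil})$, compared with $\Theta(p)$ on a tree (Theorem 1).
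2. We characterize the networks on which dephasing can be overcome at all distances with boundedly many qubits per link. Below a threshold, one qubit suffices on all of them (Theorem 2).
3. For depolarization, we prove that on sparse random networks every Clifford protocol needs $\Omega(\log R)$ qubits per link, which is tight (Theorem 3 and Corollary 4). This is the main technical result.

**Section 2** fixes the model and reviews earlier work. **Section 3** presents the scheme. **Section 4** states the bounds and compares them with [1], and **Section 5** concludes. The longer proofs are in **Appendices A** and **B**.

## 2. Preliminaries

This section describes the noise model, the protocols and the networks considered, and then the related work.

### 2.1 Network and Noise Model

A network is a graph $G=(V,E)$ with $N$ nodes and a set $T$ of $k\ge2$ terminals. The target state on $T$ is $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$. Hadamard gates on all but one qubit turn it into a star graph state. Fidelity means overlap with the target. A state that is separable across some bipartition of $T$ has fidelity at most $1/2$.

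As in [1], local operations and memories are perfect, and noise acts independently on each transmitted qubit. We consider two kinds of noise.

1. **Dephasing.** Link $e$ applies $Z$ with probability $p_e\in(0,1/2)$.
2. **Depolarization of strength $p$.** Each link is a Pauli channel in which each of $I,X,Y,Z$ has probability at least $p/4$. This includes the standard channel $\rho\mapsto(1-p)\rho+pI/2$, with or without additional dephasing.

### 2.2 Protocols

A protocol has *budget* $c$ if it sends at most $c$ qubits over each link. Local operations and classical communication (LOCC) are free.

A Pauli channel is simulated by teleportation through its Choi state [4], and teleportation uses only Clifford operations. We may therefore assume that each link initially holds $c$ copies of its Choi state, which is Bell-diagonal, and that the rest of the protocol is LOCC.

A *branch* is a complete record of outcomes with nonzero probability. It acts as a tensor product of completely positive (CP) maps, one per node. A node is *Clifford* in a branch if it only prepares stabilizer states, applies Clifford gates, measures Pauli operators and discards qubits. Its choices may depend on all earlier messages. Idle nodes are Clifford, and so are all nodes in [1]. If a Clifford node has no output, its map is $\rho\mapsto\operatorname{Tr}(M\rho)$, where $M$ is a multiple of a stabilizer projector.

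### 2.3 Cuts, Robust Networks and Random Networks

In a connected graph, a *bond* is a cut whose two sides are both connected. Every cut separating two nodes contains a bond separating them. Let $\mathcal C$ be the set of bonds with terminals on both sides, and let $\lambda=\min_{C\in\mathcal C}|C|$.

Write $P_C(z)$ for the probability of the dephasing pattern $z\in\{0,1\}^C$, and $\bar z$ for the complementary pattern. The error probability of a repetition code on $C$ is

$$r(C)=\frac12\sum_z\min\{P_C(z),P_C(\bar z)\}\le\frac12\prod_{e\in C}b_e,\qquad b_e=2\sqrt{p_e(1-p_e)}.\tag{1}$$

For $0<a<1$ and $\theta>0$, a network is *$(a,\theta)$-robust* if any two nodes stay connected with probability at least $\theta$ when each link is kept independently with probability $a$.

A random simple graph on $N$ nodes is *$D$-sparse* if, for every $m$, any $m$ given node pairs are all links with probability at most $(D/N)^m$. This covers Erdős–Rényi and Waxman graphs whose link probabilities are at most $D/N$.

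It also covers random $d$-regular graphs for fixed $d$. In the configuration model the probability in question is at most $d^{2m}/\prod_{i=0}^{m-1}(dN-1-2i)\le(2\mathrm ed/N)^m$, and conditioning on simplicity costs a constant factor.

### 2.4 Related Work

Meignant et al. [2] and Bugalho et al. [3] studied tree-based GHZ distribution. Shekhar and Elkouss [5], Sun [6], and Ishihara et al. [7] recently determined optimal GHZ yields for networks of pure links, and [7] also treats erasure links. Those works concern yield, whereas we study the fidelity of one state under unheralded noise.

Perseguers et al. [8] and Broadfoot et al. [9] corrected one type of error with parity checks around the cycles of planar lattices, and Zhu et al. [10] analyzed a closely related preparation of cat states. The circuit in Section 3 is this idea applied to an arbitrary graph. What we add is its optimality among all protocols and its exact range of applicability. The latter rests on a cut-counting argument of Easo, Severo and Tassion [11].

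Under general noise, constant resources per node suffice on the cubic lattice [12] and, as Harley and König showed, in the plane [13]. For random networks with full-rank links, Cuquet and Calsamiglia [14] and Lapeyre et al. [15] analyzed particular protocols. The review [16] notes that using ever more paths might yield good entanglement between distant nodes. Trinh et al. [17] established a finite entanglement horizon for noisy chains. To our knowledge, no such horizon was known for a robustly connected network at arbitrarily weak noise. Theorem 3 provides one for Clifford protocols.

## 3. Proposed Scheme

This section gives the procedure and then its action on dephasing errors. Here $G$ is connected, and it may be any connected subnetwork containing $T$.

### 3.1 Distribution over the Network

Orient the links arbitrarily.

**Step 1**: Every node $v$ prepares a qubit $q_v$ in $|+\rangle$.

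**Step 2**: For each link $e=(u,v)$, node $u$ prepares a carrier in $|+\rangle$, applies CZ to the carrier and $q_u$, and sends the carrier to $v$. Node $v$ applies CZ to the carrier and $q_v$.

**Step 3**: All carriers and all $q_v$ with $v\notin T$ are measured in the X-basis in parallel. Call the outcomes $y_e,o_v\in\{0,1\}$.

**Step 4**: For $x\in\mathbb F_2^V$, let $(\delta x)_{uv}=x_u+x_v$. Find $\hat x$ that makes $\hat z=y+\delta\hat x$ a most probable dephasing pattern.

**Step 5**: Each terminal $v$ applies $X^{\hat x_v}$, and one terminal applies $Z^{\sum_v o_v}$.

The scheme has budget 1 and uses $N+|E|$ qubits and $2|E|$ CZ gates. Both counts are $O(N)$ at bounded average degree.

### 3.2 Effect of Dephasing

Fix the error pattern $z\in\mathbb F_2^E$. If the node qubits are in the basis state $|x\rangle$, the carrier of $e$ ends in $Z^{(\delta x)_e+z_e}|+\rangle$. The carrier measurements therefore give $y=\delta x+z$ for some $x$ and leave $(|x\rangle+|\bar x\rangle)/\sqrt2$. The remaining measurements leave

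$$\big(|x_T\rangle+(-1)^{\sum_v o_v}|\bar x_T\rangle\big)/\sqrt2 .$$

Thus Step 5 gives exactly the target state whenever $x+\hat x$ is constant on $T$.

For example, take four mutually linked terminals with $p_e=p$. The scheme corrects all six single errors and one double error, so its infidelity is $14p^2+O(p^3)$. On a spanning tree the infidelity is at least $3p-O(p^2)$, by Eq. (3) below.

## 4. Analysis, Comparison, and Evaluation

This section treats the two noise models in turn and then compares the results with [1].

### 4.1 Dephasing Noise

In this subsection, protocols always produce an output.

**Theorem 1.** *On every connected network, the infidelity $\varepsilon$ of the proposed scheme and the optimal infidelity $\varepsilon^*$ over all protocols with budget 1 satisfy*

$$\max_{C\in\mathcal C}r(C)\le\varepsilon^*\le\varepsilon\le2\sum_{C\in\mathcal C}r(C).\tag{2}$$

*Proof.* If the scheme fails, the cut $z+\hat z=\delta(x+\hat x)$ separates two terminals, so it contains some $C\in\mathcal C$. Flipping $\hat z$ on $C$ gives another candidate in Step 4. Hence $P_C(\bar z)\ge P_C(z)$, with $z$ restricted to $C$. This event has probability at most $2r(C)$, and a union bound gives the last inequality.

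For the first inequality we follow Rains [18] and compare with a separable state. Merge the nodes on each side of $C$. The two sides share $\sum_zP_C(z)\Phi_z$, where $\Phi_z$ denotes Bell pairs with error pattern $z$. Let $f(z)\in[0,1]$ be the output fidelity on $\Phi_z$. The uniform mixture of the $\Phi_z$ is separable, so $\sum_zf(z)\le2^{|C|-1}$. The number $\gamma=\sqrt{P_C(z)P_C(\bar z)}$ does not depend on $z$. Therefore

$$\sum_zP_C(z)f(z)\le\sum_z\big(P_C(z)-\gamma\big)^++\gamma2^{|C|-1}=\frac12\sum_z\max\{P_C(z),P_C(\bar z)\}=1-r(C).\qquad\square$$

For a fixed network with $p_e=p\to0$, both ends of Eq. (2) are $\Theta(p^{\lceil\lambda/2\rceil})$.

For budget $c$, replace each link by $c$ parallel links, which does not change the number of bonds. By Chernoff's theorem, Eq. (1) is tight in the exponent. The optimal error exponent is therefore a minimum cut, and the scheme attains it:

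$$\lim_{c\to\infty}\frac1c\ln\frac1{\varepsilon^*}=\min_{C\in\mathcal C}\sum_{e\in C}\ln\frac1{b_e}.$$

To study growing networks we use the standard percolation bound. A dephased pair is a mixture of a Bell pair and, with weight $2p_e$, a separable state. Every protocol with budget $c$ thus satisfies

$$\text{fidelity}\le\tfrac12(1+P_{\rm conn}),\tag{3}$$

where $P_{\rm conn}$ is the probability that $T$ stays connected when each link $e$ is deleted with probability $(2p_e)^c$. On a Steiner tree with $m$ links, $c=1$ and $p_e=p$, we have $P_{\rm conn}=(1-2p)^m$.

**Theorem 2.** *(a) Let $G$ be $(a,\theta)$-robust and put $K=(2/(a\theta))^{3/\theta}/(1-a)$. If all $p_e\le p\le1/(4K^2)$, then for every $N$ and $T$,*

$$\varepsilon\le(k-1)\,(2K\sqrt p)^{\lambda}.\tag{4}$$

*For a $d$-regular network with edge expansion $h$, the same holds with $K=5(\mathrm ed)^{1/h}$.*

*(b) Conversely, let all $p_e=p$. If every pair of nodes can reach fidelity $(1+\theta)/2$ by some protocol with budget $c$, then $G$ is $(1-(2p)^c,\theta)$-robust.*

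Part (b) is Eq. (3), and part (a) is proved in **Appendix A**. Random $d$-regular graphs with $d\ge3$ have edge expansion bounded below with high probability [19], so Eq. (4) applies to them.

### 4.2 Depolarization Noise

The same random networks behave very differently under depolarization.

**Theorem 3.** *Fix $D$, let $G$ be $D$-sparse, and put $L=(\ln N)^{1/4}$. With probability $1-o(1)$ as $N\to\infty$, the following holds for all $p,c,R$ and $T$. Suppose that the links have depolarization of strength $p>0$, that two terminals are at distance at least $R$, and that*

$$64\,(16/p^3)^c\le\min\{R,\ (\ln N)^{1/8}\}.\tag{5}$$

*Then, in any protocol with budget $c$, every branch with at most $N\mathrm e^{-L}$ non-Clifford nodes has fidelity at most $1/2+\mathrm e^{-L/4}$.*

The protocol may be designed with full knowledge of $G$. The bound holds for each branch, so postselection does not help.

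The proof in **Appendix B** has two parts. First, monogamy of entanglement shows that a network in which many links stay coherent under random erasures has a short description, which a random graph lacks. Almost all links can therefore be replaced by separable states without changing the output. Second, the remaining links form a small subgraph. Such a subgraph falls apart along long unbranched chains, which carry no entanglement.

**Corollary 4.** *Fix $k$, a target fidelity in $(1/2,1)$, and the standard depolarizing channel with $0<p<2/3$. Let $R$ be the largest distance between terminals, with $2\le R\le(\ln N)^{O(1)}$. With high probability on a $D$-sparse network, the least budget of a Clifford protocol reaching the target is $\Theta(\log R)$. For random terminals in a random $d$-regular network with $d\ge3$, it is $\Theta(\log\log N)$.*

*Proof.* The lower bound follows from Eq. (5).

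For the upper bound, join the terminals by a tree with at most $(k-1)R$ links. Since $p<2/3$, recurrence purification [4] turns a constant number of link pairs into one pair of infidelity at most $0.01$, counting failures as errors. One-way purification [4] with a stabilizer code of relative distance $0.1$ [20] then gives one pair per link with error $\mathrm e^{-\Omega(c)}$. Fusing these pairs gives infidelity at most $kR\,\mathrm e^{-\Omega(c)}$. All these operations are Clifford.

A bounded-degree expander has diameter $O(\log N)$, and almost all of its node pairs are at distance $\Omega(\log N)$. This gives the last claim. $\square$

### 4.3 Comparisons and Evaluations

**Table 1** summarizes the comparison for equal link noise.

**Table 1**. The Steiner-tree scheme and the results of this study.

| | **Scheme of [1], $m$ tree links** | **This study** |
|---|---|---|
| Qubits per link used | 1 | 1 |
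| Measurement rounds | 1 | 1 |
| Total qubits | $O(m+k)$ | $N+\lvert E\rvert$ |
| Dephasing infidelity, $p\to0$ | $\Theta(p)$ | $\Theta(p^{\lceil\lambda/2\rceil})$, optimal |
| Dephasing infidelity, robust networks | At least $\frac12(1-(1-2p)^m)$ | At most $(k-1)(2K\sqrt p)^\lambda$ |
| Depolarization | Simulated | Optimal Clifford budget $\Theta(\log R)$ on sparse random networks |

The results have four limits:

1. The scheme keeps the load per link of [1], but it occupies more links than a Steiner tree.
2. Step 4 is a weighted maximum-cut problem. It is solvable in polynomial time on planar networks [21] and is NP-hard in general. Its output consists of Pauli corrections, which can be tracked classically.
3. A participant attached by a single noisy link makes $\lambda=1$, and by Theorem 1 no protocol with budget 1 removes that link's error.
4. Theorem 3 is asymptotic and its constants are not optimized. It gives no numerical bound at the network sizes simulated in [1].

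## 5. Conclusion

Against weak dephasing, one qubit per link and one measurement round give size-independent fidelity on every robust network, and robustness is necessary. Against depolarization, the many paths of a sparse random network do not reduce the order of the budget for Clifford protocols. Lattices do support constant budgets [12,13], so expansion and tolerance to link loss do not by themselves make a topology suitable for quantum error correction with Clifford operations.

Two questions remain open: whether Theorem 3 holds when all nodes are non-Clifford, and whether an efficient decoder achieves Eq. (4) on every robust network.

## Appendix A. Proof of Theorem 2(a)

It suffices to show that, for any nodes $s\ne t$,

$$\sum_{C\text{ a bond separating }s,t}K^{-|C|}\le1.\tag{6}$$

Indeed, each $C\in\mathcal C$ separates a fixed terminal from one of the other $k-1$, and Eq. (1) gives $2r(C)\le(2K\sqrt p)^\lambda K^{-|C|}$. Eq. (4) then follows from Eq. (2).

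**Robust networks.** We adapt the argument of [11] to finite graphs. Let $|C|=n$, let $A$ be the side containing $s$, and let $\partial\subseteq A$ be the set of endpoints of $C$ in $A$. Keep each link with probability $a$, and write $\leftrightarrow$ for connection inside $A$. Robustness gives $\Pr(u\leftrightarrow\partial)\ge\theta$ for every $u\in A$.

Start with $Y=\{s\}$. Suppose some node of $A$ connects to $Y$ with probability at most $\theta/2$. Since $A$ is connected, there are neighbors $u,v\in A$ with $\Pr(u\leftrightarrow Y)\le\theta/2<\Pr(v\leftrightarrow Y)$. Harris's inequality gives $\Pr(u\leftrightarrow Y)\ge a\theta/2$. Add $u$ to $Y$ and repeat until no such node remains.

With probability at least $\theta/2$, a given node of $Y$ connects to $\partial$ and to no earlier node of $Y$. At most $n$ nodes can do so simultaneously, so $|Y|\le2n/\theta$.

Let $\mathcal A_C$ be the event that $s$ connects inside $A$ to every node of $\partial$ and that all links of $C$ are deleted. By Harris's inequality,

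$$\Pr(\mathcal A_C)\ge(a\theta/2)^{|Y|+n}(1-a)^n\ge K^{-n}.$$

On $\mathcal A_C$, the set $V\setminus A$ is the component of $t$ after the cluster of $s$ is removed from $G$. The events $\mathcal A_C$ are therefore disjoint, which proves Eq. (6).

**Expanders.** The smaller side of a bond of size $n$ is connected, contains $s$ or $t$, and has at most $n/h$ nodes. A node lies in at most $(\mathrm ed)^j$ connected sets of size $j$. There are thus at most $4(\mathrm ed)^{n/h}$ such bonds, and $\sum_{n\ge1}4\cdot5^{-n}=1$. $\square$

## Appendix B. Proof of Theorem 3

Throughout, $N$ is sufficiently large. Put

$$q=2^c,\quad\pi=I/q^2,\quad\eta=p^c,\quad Q=q^4/\eta^3,\quad\Delta=\lceil L\rceil,\quad\beta=L^{-1/2}.$$

Each link holds a Bell-diagonal state $\omega_e\ge\eta\pi$ on two *half-links* of $c$ qubits each. Eq. (5) says that $64Q\le\min\{R,\sqrt L\}$. In particular, $c\le L^{1/4}$.

### B.1 Properties of the Random Network

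We label the Pauli operators on a half-link by vectors in $\mathbb F_2^{2c}$, with the usual symplectic form. A subspace is *isotropic* if the form vanishes on it, that is, if its Pauli operators commute.

Let $H$ be a set of links. Give each node $v$ an isotropic subspace $S_v$ of the joint label space of its half-links in $H$. A *closed web* assigns labels to the half-links so that the labels at each $v$ form an element of $S_v$ and the two halves of each link agree.

For $F\subseteq H$, let $W_0(F)$ be the space of closed webs that vanish on $F$, and let $W_0(F)|_e$ be the space of their labels on $e$. Call $F$ *rigid* if $W_0(F\setminus e)|_e$ is non-isotropic for every $e\in F$.

**Lemma 5.** *With probability $1-o(1)$, the graph $G$ has the following properties.*

1. *At most $N\mathrm e^{-L}$ links touch a node of degree greater than $\Delta$.*
2. *Every nonempty set of $n\le2N\mathrm e^{-L/2}$ nodes spans fewer than $(1+\beta)n$ links.*
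3. *For every $c\le L^{1/4}$, every $H\subseteq E$ of maximum degree at most $\Delta$, and every choice of the $S_v$, each rigid set satisfies $|F|\le4|H|/L^2+N\mathrm e^{-L}$.*

*Proof.* (1) The expected number of such links is at most $N^2\binom N\Delta(D/N)^{\Delta+1}\le ND^{\Delta+1}/\Delta!=o(N\mathrm e^{-L})$. Apply Markov's inequality.

(2) With $m=\lceil(1+\beta)n\rceil$, the expected number of violating sets of size $n$ is at most

$$\Big(\frac{\mathrm eN}n\Big)^n\Big(\frac{\mathrm en^2}{2m}\cdot\frac DN\Big)^m\le\Big[\frac{\mathrm e^2D}2\big(\mathrm eD\,\mathrm e^{-L/2}\big)^\beta\Big]^n .$$

The bracket tends to zero, and so does the sum over $n\ge1$.

(3) A violation has $m=|H|\ge N\mathrm e^{-L}$ and $f=|F|\ge4m/L^2$. We count the graphs $H$ on $N$ labeled nodes that admit a violation by specifying the following data:

- the degree sequence, in at most $\binom{N+2m-1}{2m}\le\mathrm e^{(2L+2)m}$ ways;
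- the spaces $S_v$, in at most $\prod_v2^{2(c\deg v)^2}\le2^{4c^2\Delta m}$ ways;
- the half-links belonging to $F$, in at most $4^m$ ways;
- the pairing of all other half-links into links, in at most $(2m)^{m-f}$ ways.

We claim that these data leave at most $c^f$ choices for pairing the half-links of $F$.

Consider the assignments in $\bigoplus_vS_v$ that agree across the links already paired. Let $S$ be the space of their restrictions to the half-links of $F$. The two halves of a paired link contribute equally to the symplectic form and cancel, so $S$ is isotropic.

Call half-links $h$ and $h'$ *partners* if $S$ contains two vectors supported on $\{h,h'\}$ whose labels at $h$ anticommute. By rigidity, the two halves of each link of $F$ are partners.

Suppose $h$ has $j$ partners. Vectors belonging to different partners overlap only at $h$, so by isotropy their labels at $h$ commute. We obtain $j$ mutually orthogonal symplectic planes in $\mathbb F_2^{2c}$, so $j\le c$. This proves the claim.

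Each such $H$ lies in $G$ with probability at most $(D/N)^m$, and $2m\le\Delta N$. The probability of a violation with given $m$ and $c$ is therefore at most

$$\big[\mathrm e^{2L+2}\,2^{4c^2\Delta}\,4\Delta D\big]^m\Big(\frac c{2m}\Big)^{4m/L^2}\le\mathrm e^{L^2m}\,\mathrm e^{-2L^2m}.$$

Here we used $c^2\Delta=O(L^{3/2})$ and $\ln(2m/c)\ge L^4/2$. The sum over $m$ and $c$ is $o(1)$. $\square$

From now on, fix a graph with these three properties.

### B.2 Reduction to Two Terminals

Let $s,t$ be terminals at distance at least $R$. Let the other terminals measure their outputs in the X-basis, and let $s$ correct the parity. This maps the target to a Bell state, so it does not lower the average fidelity. It adds no non-Clifford nodes. It thus suffices to bound the Bell fidelity of $s,t$ in every branch.

A *configuration* consists of a subgraph of $G$, a state on each of its links, and a CP map at each node. The maps output a qubit at $s$ and $t$, and a scalar elsewhere. The *output* of a configuration is a positive operator on two qubits. It is linear and monotone in each link state, and its trace is the *weight*.

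Suppose an output is written as a sum of outputs of other configurations. We then choose a term at random with probability proportional to its weight. The original normalized output is the expectation of the chosen normalized output.

A link in a product state can be deleted by absorbing its two factors into the maps at its ends.

### B.3 Removing Links between Clifford Nodes

**Lemma 6.** *The normalized output of the branch is the expected normalized output of a random configuration whose link states are Bell-diagonal and at least $\eta\pi/2$. With probability at least $1-\mathrm e^{-L/4}$, this configuration has at most $N\mathrm e^{-L/2}$ links.*

*Proof.* Let $U$ consist of $s$, $t$, the non-Clifford nodes and the nodes of degree greater than $\Delta$. Let $B$ be the set of links touching $U$. Lemma 5(1) gives $|B|\le2LN\mathrm e^{-L}$.

We leave $U$ and $B$ unchanged and shrink the set $H$ of other links in $\Delta$ rounds. Throughout, each $v\notin U$ is described by a positive operator $M_v$ whose Pauli expansion is supported on an isotropic subspace $\tilde S_v$. This holds initially by Section 2.2. Put

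$$\xi=\frac{\eta}{2\Delta},\qquad\zeta=\frac{\xi}{2q^2},\qquad\text{so that }\ \frac1\zeta\le4\Delta Q\le L^{3/2}.$$

Each round has three steps.

**Step 1: erase links.** Write $\omega_e=(1-\xi)\omega'_e+\xi\pi$ for each $e\in H$. After $j\le\Delta$ rounds, the residual link states are Bell-diagonal and at least $(\eta-j\xi)\pi\ge\eta\pi/2$.

Expand the output and choose a term as in B.2. Let $F\subseteq H$ be the set of links carrying $\pi$. Its probability is proportional to $\xi^{|F|}(1-\xi)^{|H|-|F|}\mu(F)$, where $\mu(F)$ is the weight of the resulting configuration.

Since $\pi\ge\omega'_e/q^2$, we have $\mu(F\cup e)\ge\mu(F)/q^2$. Given the status of all other links, $e$ therefore lies in $F$ with probability at least $\xi/q^2=2\zeta$. Revealing the links one at a time shows that $F$ stochastically dominates an independent random subset of density $2\zeta$.

**Step 2: delete the links that act classically.** A *web* labels all half-links at nodes outside $U$, including half-links of $B$. The labels at each $v$ must lie in $\tilde S_v$, and the two halves of each link of $H$ must agree. Let $W(F)$ be the space of webs vanishing on $F$. Those that also vanish on $B$ form a space $W_0(F)$ of closed webs, where $S_v$ is the part of $\tilde S_v$ that vanishes on $B$.

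The output depends on the states of the links in $H$ only through

$$\Omega=\operatorname{Tr}_H\Big[\Big(\bigotimes_{v\notin U}M_v\Big)\Big(\bigotimes_{e\in H\setminus F}\omega'_e\otimes\bigotimes_{e\in F}\pi\Big)\Big].$$

Expand each $M_v$ in Pauli operators $P_w$. For a Bell-diagonal state $\omega$, the coefficient $\operatorname{Tr}[\omega(P_w\otimes P_{w'})]$ vanishes unless $w=w'$. For $\pi$, it vanishes unless $w=w'=0$. Hence only webs in $W(F)$ contribute to $\Omega$.

For every $e\in H$ with $W(F)|_e$ isotropic, choose a maximal isotropic subspace $\Lambda_e\supseteq W(F)|_e$. Completely dephase both halves of $e$ in the stabilizer basis of $\Lambda_e$. This preserves the coefficients with $w,w'\in\Lambda_e$ and sets the others to zero. Doing it on all these links at once leaves $\Omega$ unchanged.

Each dephased link is a mixture of products of stabilizer states. Choose a term and delete the link. Absorbing such a stabilizer state keeps $M_v$ positive. Its new Pauli support lies in

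$$\{w':(w,w')\in\tilde S_v\text{ for some }w\in\Lambda_e\},$$

which is again an isotropic subspace.

**Step 3: count the remaining links.** Let $\alpha(F)$ be the number of $e\in H$ with $W(F\setminus e)|_e$ non-isotropic. Define $\alpha_0(F)$ in the same way from $W_0$. Both functions are nonincreasing in $F$, and the set $H'$ of remaining links has $|H'|\le\alpha(F)$.

Write $\mathbb E_u$ for expectation over an independent random subset of density $u$. Step 1 gives $\mathbb E|H'|\le\mathbb E_{2\zeta}\alpha$.

The links of $F$ counted by $\alpha_0(F)$ form a rigid set. Whether $e$ is counted does not depend on whether $e\in F$. Lemma 5(3) therefore gives

$$\zeta\,\mathbb E_\zeta\alpha_0\le4|H|/L^2+N\mathrm e^{-L}.\tag{7}$$

To pass from $\alpha_0$ to $\alpha$, let $g(F)=\dim W(F)-\dim W_0(F)$, which lies in $[0,2c|B|]$. By rank–nullity,

$$g(F\setminus e)-g(F\cup e)=\dim W(F\setminus e)|_e-\dim W_0(F\setminus e)|_e .$$

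This difference is nonnegative, and it is at least 1 when $e$ is counted by $\alpha$ but not by $\alpha_0$. Summing over $e$ gives $\mathbb E_u(\alpha-\alpha_0)\le-\frac d{du}\mathbb E_ug$. Averaging over $u\in[\zeta,2\zeta]$ and using monotonicity and Eq. (7), we obtain

$$\mathbb E|H'|\le\mathbb E_\zeta\alpha_0+\frac{2c|B|}\zeta\le\frac{|H|}{\mathrm e}+L^3N\mathrm e^{-L}.\tag{8}$$

Initially $|H|\le\Delta N$. After $\Delta$ rounds, Eq. (8) bounds the expected number of links, including $B$, by $3L^3N\mathrm e^{-L}$. By Markov's inequality, more than $N\mathrm e^{-L/2}$ links remain with probability at most $3L^3\mathrm e^{-L/2}\le\mathrm e^{-L/4}$. $\square$

### B.4 Long Chains

The next lemma is a form of the entanglement horizon for chains (compare [17]). We prove it with the constants needed here.

**Lemma 7.** *Let $\ell=2+\lceil8Q\rceil$. Consider a chain of $\ell$ Bell-diagonal links, each at least $\nu\pi$ with $\nu=\eta/2$. Contract its inner nodes with arbitrary positive operators. The resulting operator on the two outer half-links is separable.*

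*Proof.* Write each of the $\ell-2$ middle links as $(1-\nu)\omega'+\nu\pi$, and contract the nodes between them. This gives $\tau_0+\tau_1$, where $\tau_0$ is the term containing no $\pi$. Every other term is a product operator, so $\tau_1$ is separable. The terms containing exactly one $\pi$ show that

$$\tau_1\ge(\ell-2)\nu q^{-2}\,\tau_0.$$

Each end link, together with its adjacent inner node, acts as a CP map $\Gamma_i$, for $i=1,2$. That link is at least $\nu\pi$ and has maximally mixed marginals. Hence $\rho\mapsto\Gamma_i(\rho)-\nu\operatorname{Tr}[\Gamma_i(\rho)]\,I/q$ is also CP.

Put $\Gamma=\Gamma_1\otimes\Gamma_2$ and $\mu_j=\operatorname{Tr}\Gamma(\tau_j)$. It follows that $\Gamma(\tau_1)-\nu^2\mu_1\pi$ is separable. Since $(\ell-2)\nu^3\ge q^4$, we also have

$$\|\Gamma(\tau_0)\|_2\le\mu_0\le\nu^2\mu_1/q^2.$$

Gurvits and Barnum [22] proved that a bipartite operator $I+X$ is separable whenever $X$ is Hermitian and $\|X\|_2\le1$. Thus $\nu^2\mu_1\pi+\Gamma(\tau_0)$ is separable as well. The two separable operators sum to $\Gamma(\tau_0+\tau_1)$. $\square$

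### B.5 Completion of the Proof

Take a configuration from Lemma 6 with at most $N\mathrm e^{-L/2}$ links. Apply the following reductions for as long as possible.

1. If a node other than $s,t$ has degree one, contract it with its link and absorb the resulting positive operator into its neighbor.
2. If a chain of $\ell$ links has inner nodes of degree two, none of them $s$ or $t$, apply Lemma 7. Choose a product term and delete the chain. Its two end nodes may coincide.

Suppose that $s$ and $t$ still lie in one component, with $n$ nodes and $m$ links. Then $n>R$, and Lemma 5(2) gives $m-n<\beta n$.

In this component $\sum_v(\deg v-2)=2(m-n)$, and only $s,t$ can have degree one. So at most $2(m-n)+2$ other nodes have degree three or more. Suppressing the degree-two nodes other than $s,t$ leaves a multigraph with at most $3(m-n)+4$ edges. Each of these edges represents fewer than $\ell$ links. Hence $n\le m+1<\ell(3\beta n+4)$. Since $\ell\le9Q$,

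$$1<\ell\Big(3\beta+\frac4R\Big)\le\frac{63Q}{\min\{R,\sqrt L\}},$$

which contradicts Eq. (5).

Thus $s$ and $t$ end in different components, and the final output is a product operator. The normalized output of the branch is consequently a mixture in which separable states have weight at least $1-\mathrm e^{-L/4}$. Its Bell fidelity is at most $1/2+\mathrm e^{-L/4}$. $\square$

## References

[1] C.-H. Wang and C.-W. Tsai, GHZ-equivalent state distribution in quantum networks: reducing decoherence and quantum resource consumption, arXiv:2607.17101.

[2] C. Meignant, D. Markham and F. Grosshans, Distributing graph states over arbitrary quantum networks, Phys. Rev. A 100, 052333 (2019).

[3] L. Bugalho, B. C. Coutinho, F. A. Monteiro and Y. Omar, Distributing multipartite entanglement over noisy quantum networks, Quantum 7, 920 (2023).

[4] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Mixed-state entanglement and quantum error correction, Phys. Rev. A 54, 3824 (1996).

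[5] S. Shekhar and D. Elkouss, An entanglement monotone for GHZ distillation, arXiv:2611.37558.

[6] H. Sun, The capacity of conference key agreement over GHZ networks, arXiv:2611.32886.

[7] M. Ishihara, W. Roga and M. Takeoka, Fundamental limits of multipartite entanglement and common key distribution in quantum networks, arXiv:2611.38674.

[8] S. Perseguers et al., One-shot entanglement generation over long distances in noisy quantum networks, arXiv:0807.0208.

[9] S. Broadfoot, U. Dorner and D. Jaksch, Long distance entanglement generation in 2D networks, arXiv:1008.3584.

[10] G.-Y. Zhu, N. Tantivasadakarn, A. Vishwanath, S. Trebst and R. Verresen, Nishimori's cat: stable long-range entanglement from finite-depth unitaries and weak measurements, Phys. Rev. Lett. 131, 200201 (2023).

[11] P. Easo, F. Severo and V. Tassion, Counting minimal cutsets and $p_c<1$, preprint (2024).

[12] S. Perseguers, Fidelity threshold for long-range entanglement in quantum networks, arXiv:0910.1459.

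[13] D. Harley and R. König, Fault-tolerant one-shot entanglement generation with constant-sized quantum devices in the plane, arXiv:2604.05870.

[14] M. Cuquet and J. Calsamiglia, Limited path entanglement percolation in quantum complex networks, arXiv:1011.5630.

[15] G. J. Lapeyre Jr., S. Perseguers, M. Lewenstein and A. Acín, Distribution of entanglement in networks of bi-partite full-rank mixed states, arXiv:1108.5833.

[16] S. Perseguers, G. J. Lapeyre Jr., D. Cavalcanti, M. Lewenstein and A. Acín, Distribution of entanglement in large-scale quantum networks, arXiv:1209.5303.

[17] X. D. Trinh, N. Pardave, A. Huang, X. Meng and N. Yu, An absolute entanglement horizon in noisy quantum chains, arXiv:2609.11021.

[18] E. M. Rains, Bound on distillable entanglement, Phys. Rev. A 60, 179 (1999).

[19] B. Bollobás, The isoperimetric number of random regular graphs, European J. Combin. 9, 241 (1988).

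[20] A. R. Calderbank, E. M. Rains, P. W. Shor and N. J. A. Sloane, Quantum error correction and orthogonal geometry, Phys. Rev. Lett. 78, 405 (1997).

[21] F. Barahona, On the computational complexity of Ising spin glass models, J. Phys. A 15, 3241 (1982).

[22] L. Gurvits and H. Barnum, Largest separable balls around the maximally mixed bipartite quantum state, Phys. Rev. A 66, 062311 (2002).
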